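# The 3D primitive equations with weak horizontal diffusivity or rough temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Li and Titi proved global well-posedness in $H^2$ for the viscous primitive equations with thermal diffusion $-\Delta_H$. We show that the diffusion $(-\Delta_H)^s$ suffices for every $s>1/4$, for arbitrarily large data and even without vertical viscosity. The main new tool is a smoothing estimate for the vertical velocity that uses no derivative of the initial temperature. For $s=1$, again with or without vertical viscosity, we prove global existence and uniqueness assuming only $v_0,\partial_zv_0,T_0\in L^2$.

## 1. Results

Let $\Omega=(\mathbb R/\mathbb Z)^2\times(\mathbb R/2h\mathbb Z)$, with points $(x,z)$. Write $\bar f$ for the vertical mean of $f$, and $\partial_z^{-1}f$ for the antiderivative of $f-\bar f$ with vertical mean zero. Put $\Lambda=(-\Delta_H)^{1/2}$. Fix $f_0,N\in\mathbb R$, $\kappa>0$ and $\nu\ge0$. We study

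$$
\begin{aligned}
&\partial_tv+u\cdot\nabla v+f_0v^\perp+\nabla_H(p_s-\Theta)=\Delta_Hv+\nu\partial_z^2v,\\
&\partial_tT+u\cdot\nabla T+Nw+\kappa\Lambda^{2s}T=0,\\
&u=(v,w),\qquad w=-\partial_z^{-1}\nabla_H\cdot v,\qquad \Theta=\partial_z^{-1}T,\qquad p_s=p_s(x,t).
\end{aligned}\tag{1.1}
$$

All data and solutions are assumed *admissible*: $v$ is even in $z$, $T$ is odd in $z$, and $\nabla_H\cdot\bar v=0$. Then $\operatorname{div}u=0$. For $s=\nu=\kappa=1$ and $N=1/h$, this is the system of [1].

### Previous results

The following large-data results all concern $s=1$.

* **Full viscosity, $\nu>0$.** Cao, Li and Titi [1] proved global well-posedness for $H^2$ data. Li and Yuan [5] lowered the hypothesis to $v_0,\partial_zv_0,T_0,\partial_zT_0\in L^2$, on cylindrical domains. Wang and Ziane [6] treat $H^1$ and $H^2$ data with a no-slip bottom and topography, and review the periodic $H^1$ result of Pu and Zhou.
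* **Horizontal viscosity, $\nu=0$.** Global well-posedness was proved for $H^2$ data in [2]. In [3], local well-posedness was proved in $H^1$, and global well-posedness under the additional assumptions $v_0,T_0\in L^\infty$ and $\partial_zv_0\in L^m$ with $m>2$. For the system without temperature, [4] removes the assumption $v_0\in L^\infty$, and [7] treats lateral boundaries.

I know of no large-data global well-posedness result for (1.1) with $s<1$. With no diffusivity, there are recent local and small-data results in two dimensions [8, 9].

### New results

Time norms are taken over an arbitrary finite interval $[0,\mathcal T]$.

**Theorem 1.** *Let $\frac14<s\le1$ and $\nu\ge0$. For every $(v_0,T_0)\in H^2$, system (1.1) has a unique global solution with*
$$
(v,T)\in L^\infty_tH^2\cap C_tH^1,\qquad \nabla_Hv,\ \sqrt\nu\,\partial_zv,\ \Lambda^sT\in L^2_tH^2,\qquad \partial_t(v,T)\in L^2_tH^1 .
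$$
*On bounded subsets of $H^2$, the solution map is Lipschitz from $L^2$ to $C_tL^2$.*

**Theorem 2.** *Let $s=1$ and $\nu\ge0$. If $v_0,\partial_zv_0,T_0\in L^2$, then (1.1) has a unique global distributional solution, weakly continuous in $L^2$, with*
$$
v,\ \partial_zv,\ T\in L^\infty_tL^2,\qquad \nabla_Hv,\ \nabla_H\partial_zv,\ \nabla_HT\in L^2_tL^2. \tag{1.2}
$$
*Among solutions bounded in these norms, $(v,\Theta)$ depends Lipschitz continuously in $L^2$ on its initial value. If $(v_0,T_0)\in H^1$, then also $(v,T)\in L^\infty_tH^1$ and $\nabla_H(v,T)\in L^2_tH^1$.*

Theorem 1 lowers the order of diffusion required in [1, 2] from $2$ to any number above $1/2$. Theorem 2 needs no derivative of $T_0$, which is new even for the system of [1]. It also removes all the additional assumptions in the global theorem of [3]. We work only in the periodic setting of [1–3], and we do not settle the range $s\le1/4$.

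### Method and credits

The difficulty for small $s$ is that $w$ has, at first sight, only the horizontal regularity of $T$. Section 4 shows that vertical averaging makes $w$ much smoother. At horizontal frequency $\lambda$ we estimate $(\lambda^{1/2}+\partial_z)^{-1}T$. For this unknown, transport costs a factor $\lambda^{1/2}$ and diffusion gains $\lambda^{2s}$. When $s>1/4$, the net gain can be iterated.

Section 3 adapts the pressure estimate of Cao and Titi [10], and the $\sqrt q$ bound and logarithmic Sobolev argument of [2, 3]. Lemma 3 rests on a generalized Bernstein inequality of the type in [11]. Measuring differences of solutions in a negative vertical Sobolev norm, as in Section 6, is an idea used by Iftimie [12] and in [13].

## 2. Preliminaries

### Notation

Let $\omega=\partial_zv$, $J=(1-\Delta_H)^{1/2}$ and $\|f\|_{p,r}=\big\|\|f\|_{L^r_z}\big\|_{L^p_x}$. Minkowski's and Sobolev's inequalities give, for $2\le p<\infty$,
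$$
\|f\|_{p,2}\le C\|J^{1-2/p}f\|_2,\qquad \|f\|_{4,2}^2\le C\|f\|_2\|Jf\|_2,\qquad \|f\|_{p,\infty}\le C(\|f\|_{p,2}+\|\partial_zf\|_{p,2}). \tag{2.1}
$$
Also $\|\partial_z^{-1}f\|_{p,\infty}\le C\|f\|_{p,1}$.

The frequencies dual to $(x,z)$ are $(k,\eta)$. Fix a smooth radial function $\chi$ on $\mathbb R^2$, equal to $1$ for $|k|\le1$ and to $0$ for $|k|\ge2$. For $\lambda=1,2,4,\dots$, let $P_\lambda$ and $S_\lambda$ be the *horizontal* multipliers with symbols
$$
\chi(k/\lambda)-\chi(2k/\lambda)\qquad\text{and}\qquad\chi(16k/\lambda).
$$
These symbols are supported in $\lambda/2\le|k|\le2\lambda$ and $|k|\le\lambda/8$, respectively. We write $v_\lambda=P_\lambda v$, and likewise for $w,T,\Theta$. The multipliers are convolutions in $x$, so Bernstein's inequalities hold in the norms $\|\cdot\|_{p,r}$ with $r$ fixed.

### Regularization

For $0<\varepsilon\le1$ put
$$
L_v=-\Delta_H-(\nu+\varepsilon)\partial_z^2,\qquad L_T=\kappa\Lambda^{2s}-\varepsilon\Delta,\qquad \mathbb Pg=g-\nabla_H\Delta_H^{-1}\nabla_H\cdot\bar g .
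$$
The projection $\mathbb P$ is bounded on $L^q$ for $1<q<\infty$. We regularize (1.1) as
$$
\partial_tv+L_vv=\nabla_H\Theta-\mathbb P(u\cdot\nabla v+f_0v^\perp),\qquad \partial_tT+u\cdot\nabla T+Nw+L_TT=0. \tag{2.2}
$$

This is a semilinear, uniformly parabolic system. For $m\ge2$ its quadratic terms map $H^m\times H^m$ to $H^{m-3/2}$, a loss of fewer than two derivatives. By Picard iteration and parabolic smoothing, smooth admissible data give a unique smooth admissible solution, which continues as long as its $H^2$ norm stays bounded.

All a priori estimates concern such a solution on $[0,t_*)$, with $t_*\le\mathcal T$ and $\frac14<s\le1$. Constants may depend on the parameters in (1.1), on $\mathcal T$, and on the indicated norms of the data. They never depend on $\varepsilon$, $t_*$ or $\lambda$.

In the energy identity, the coupling terms are at most $C\|T\|_2\|\nabla_Hv\|_2$. Hence
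$$
\sup_t\|(v,T)\|_2^2+\int_0^{t_*}\big(\|\nabla_Hv\|_2^2+\|\Lambda^sT\|_2^2\big)\,dt\le C\|(v_0,T_0)\|_2^2. \tag{2.3}
$$
On $-h<z<h$, the function $T+Nz$ is annihilated by $\partial_t+u\cdot\nabla+L_T$, and it equals $\pm Nh$ at $z=\pm h$. The maximum principle gives
$$
\|T(t)\|_\infty\le\|T_0\|_\infty+2|N|h. \tag{2.4}
$$
Since $\overline{u\cdot\nabla v}=\nabla_H\cdot\overline{v\otimes v}$, the pressure satisfies
$$
\|\nabla_Hp_s\|_2\le C\big(\||v|\nabla_Hv\|_2+\|v\|_2\big). \tag{2.5}
$$

### Damping of high frequencies

For $2\le q<\infty$ and $0<\sigma\le1$, the Stroock–Varopoulos inequality states that
$$
\int|f|^{q-2}f\,\Lambda^{2\sigma}f\ge\frac{4(q-1)}{q^2}\|\Lambda^\sigma F\|_2^2,\qquad F=|f|^{q/2-1}f. \tag{2.6}
$$
For $\sigma=1$ this is integration by parts. For $\sigma<1$ it follows from the difference-quotient formula for the form of $\Lambda^{2\sigma}$, together with Cauchy–Schwarz applied to $\int_a^b|r|^{q/2-1}dr$.

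**Lemma 3.** *Let $(L,\sigma)$ be $(L_v,1)$ or $(L_T,s)$. Suppose that $f$ and $b$ are smooth, $\operatorname{div}b=0$, $S_\lambda f=0$, and*
$$\partial_tf+b\cdot\nabla f+Lf=g.$$
*For $2\le q<\infty$ there is $c>0$, independent of $b$ and $\lambda$, such that for $t'\le t$,*
$$
\|f(t)\|_q\le e^{-c\lambda^{2\sigma}(t-t')}\|f(t')\|_q+\int_{t'}^te^{-c\lambda^{2\sigma}(t-r)}\|g(r)\|_q\,dr .
$$

*Proof.* Let $\delta_yf=f(x,z)-f(x-y,z)$. With $F$ as in (2.6), we have $|\delta_yf|^q\le C|\delta_yF|^2$ pointwise. Therefore
$$\|\delta_yf\|_q^q\le C|y|^{2\sigma}\|\Lambda^\sigma F\|_2^2.$$
If $\varphi_\lambda$ is the kernel of $S_\lambda$ on $\mathbb R^2$, then $f=\int\varphi_\lambda(y)\,\delta_yf\,dy$. Hence $\lambda^{2\sigma}\|f\|_q^q\le C\|\Lambda^\sigma F\|_2^2$.

Now test the equation with $|f|^{q-2}f$ and use (2.6). The transport term vanishes, and the remaining diffusion terms are nonnegative. Thus $\frac d{dt}\|f\|_q+c\lambda^{2\sigma}\|f\|_q\le\|g\|_q$. ∎

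## 3. The vertical shear

The shear satisfies
$$
\partial_t\omega+u\cdot\nabla\omega+f_0\omega^\perp+L_v\omega=\nabla_HT-\omega\cdot\nabla_Hv+(\nabla_H\cdot v)\omega. \tag{3.1}
$$
Test with $|\omega|^{q-2}\omega$, where $q\ge2$, and integrate the right side by parts in $x$. This gives
$$
\frac d{dt}\|\omega\|_q^q+\int|\omega|^{q-2}|\nabla_H\omega|^2\le C_q\big(\|v\|_\infty^2\|\omega\|_q^q+\|T\|_q^2\|\omega\|_q^{q-2}\big). \tag{3.2}
$$
Define
$$
Y_0(t)=e+\|\omega(t)\|_2^2+\int_0^t\|\nabla_H\omega\|_2^2,\qquad Y(t)=\sup_{[0,t]}Y_0,\qquad X=\|J^{5/4}v\|_2+\|J\omega\|_2 .
$$

**Lemma 4.** *We have $\|v\|_{C^{1/32}}\le CX$ and $\int_0^tX\le CY(t)$, where $C$ depends on the data only through $\|(v_0,T_0)\|_2$.*

*Proof.* The Fourier weight of $X$ dominates
$$(\langle k\rangle^{5/4})^{1/4}(\langle k\rangle\langle\eta\rangle)^{3/4}=\langle k\rangle^{17/16}\langle\eta\rangle^{3/4}.$$
The Hölder bound follows by Cauchy–Schwarz.

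Next, by (2.1),
$$
\|u\cdot\nabla v\|_{4/3,2}\le\|v\|_{4,\infty}\|\nabla_Hv\|_2+\|w\|_{2,\infty}\|\omega\|_{4,2}\le C(\|Jv\|_2+\|J\omega\|_2)\|\nabla_Hv\|_2 . \tag{3.3}
$$
The time integral of this is at most $CY(t)$. We also have
$$\|P_\lambda g\|_2\le C\lambda^{1/2}\|g\|_{4/3,2},\qquad \|\nabla_H\Theta_\lambda\|_2\le C\lambda^{1-s}\|\Lambda^sT\|_2.$$
Lemma 3, applied to $v_\lambda$ with $b=0$, therefore gives
$$
\int_0^t\|v_\lambda\|_2\le C\lambda^{-2}(\lambda^{1/2}+\lambda^{1-s})Y(t).
$$
Multiply by $\lambda^{5/4}$ and sum over $\lambda$. ∎

**Proposition 5.** *Suppose $\|v_0\|_\infty+\|\partial_zv_0\|_2+\|T_0\|_2\le K$. If $s<1$, suppose also $\|T_0\|_\infty\le K$. Then*
$$
\sup_{t<t_*}\ \sup_{q\ge4}\frac{\|v(t)\|_q}{\sqrt q}+\sup_{t<t_*}Y(t)+\int_0^{t_*}\|v\|_\infty^2\,dt\le C(K).
$$

*Proof.* **Step 1: the $L^q$ norms.** Write $\nabla_H(\Theta-p_s)=G+\nabla_H\Psi$, where $\Psi=0$ if $s=1$ and $\Psi=\Theta$ if $s<1$. By (2.3)–(2.5),
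$$
\|\Psi\|_\infty\le C,\qquad \|G\|_{2,\infty}\le C\||v|\nabla_Hv\|_2+g(t),\qquad \int g^2\,dt\le C .
$$
For $q\ge4$ let
$$y=\|v\|_q,\qquad D_q=\int|v|^{q-2}\big(|\nabla_Hv|^2+(q-2)|\nabla_H|v||^2\big).$$
Constants in this step do not depend on $q$.

Test the momentum equation with $|v|^{q-2}v$. After integration by parts, the $\Psi$ term is at most $C(qD_qy^{q-2})^{1/2}$. Thus
$$
\frac1q(y^q)'+\frac34D_q\le\|G\|_{2,\infty}\||v|^{q-1}\|_{2,1}+Cqy^{q-2}. \tag{3.4}
$$
By (2.1),
$$
\||v|^{q/2}\|_{4,2}^2\le Cy^q\big(1+(qD_q/y^q)^{1/2}\big). \tag{3.5}
$$

For $q=4$, use $\||v|^3\|_{2,1}\le\|v\|_{4,2}\||v|^2\|_{4,2}$. The first term on the right of (3.4) is then at most
$$
C(D_4^{1/2}+g)\|v\|_{4,2}\,(y^2+yD_4^{1/4})\le\tfrac14D_4+Cg^2+C(1+\|v\|_{4,2}^4)y^4 .
$$
By (2.1) and (2.3), $\int\|v\|_{4,2}^4\,dt\le C$. Gronwall's inequality gives $\int D_4\,dt\le C$, and hence $\int\|G\|_{2,\infty}^2\,dt\le C$.

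For general $q$, Hölder's inequality and (3.5) give
$$
\||v|^{q-1}\|_{2,1}\le C\||v|^{q/2}\|_{4,2}^{2(q-1)/q}\le C\big(y^{q-1}+(qD_q)^{1/2}y^{q/2-1}\big).
$$
So (3.4) implies $(y^2)'\le y^2+Cq(1+\|G\|_{2,\infty}^2)$. Therefore $y\le C\sqrt q$.

**Step 2: the shear.** Compare $v$ with its average over a ball of radius $r\le1$. By Lemma 4,
$$\|v\|_\infty\le Cr^{-3/q}\|v\|_q+Cr^{1/32}X.$$
Taking $r=(e+X)^{-32}$ and $q=4\log(e+X)$, we get
$$
\|v\|_\infty^2\le C\log(e+X). \tag{3.6}
$$
By (3.2) with $q=2$, it follows that $(\log Y_0)'\le C\log(e+X)$.

Since $Y(t)\ge e$, we have $\log(e+X)\le\log Y(t)+X/Y(t)$. Using Lemma 4 again, for $t'\le t$,
$$
\log Y(t)\le\log Y(t')+C_1(t-t')\log Y(t)+C .
$$
Iterating over intervals of length $1/(2C_1)$ bounds $Y$. Finally, (3.6) and Lemma 4 bound $\int\|v\|_\infty^2\,dt$. ∎

## 4. Smoothing of the vertical velocity

Let $Q_\tau=(\tau,t_*)\times\Omega$.

**Proposition 6.** *Let $\frac14<s\le1$ and $\|v_0\|_{W^{1,\infty}}+\|T_0\|_\infty\le K$. For all $q<\infty$ and $\tau>0$,*
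$$
\sup_{t<t_*}\|\omega\|_q+\|\nabla_H^2v\|_{L^q(Q_\tau)}+\|\nabla u\|_{L^q(Q_\tau)}\le C(K,q,\tau).
$$

*Proof.* The bound on $\omega$ follows from (3.2), (2.4) and Proposition 5.

**Step 1: one horizontal derivative.** Let $q\ge4$ and $t<t_*$, and put $Z=\|\nabla_Hv\|_{L^q((0,t)\times\Omega)}$. We have
$$
\|u\cdot\nabla v\|_{q/2,q}\le\|v\|_{q,\infty}\|\nabla_Hv\|_q+\|w\|_{q,\infty}\|\omega\|_q\le C\|\nabla_Hv\|_q .
$$
Hence $\|P_\lambda(u\cdot\nabla v)\|_q\le C\lambda^{2/q}\|\nabla_Hv\|_q$. Interpolation between (2.3) and (2.4) gives $\|T_\lambda\|_{L^q(Q_0)}\le C\lambda^{-2s/q}$. Also $\|v_\lambda(0)\|_q\le C/\lambda$. Lemma 3 now yields
$$
\lambda\|v_\lambda\|_{L^q((0,t)\times\Omega)}\le C\lambda^{-2s/q}+C\lambda^{-1/2}Z .
$$
Sum over $\lambda\ge\lambda_0$, and use $\|v\|_q\le C$ for the lower frequencies. This gives $Z\le C\lambda_0+C\lambda_0^{-1/2}Z$. Choosing $\lambda_0$ large, we obtain $Z\le C$.

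**Step 2: the induction hypothesis.** Say that a family of functions indexed by $\lambda$ is $O(\lambda^a)$ if its $L^q(Q_\tau)$ norms are at most $C_{q,\tau}\lambda^a$ for *every* $q<\infty$ and $\tau>0$. By Hölder's inequality, exponents add under products. So far we know that
$$
T,\ u,\ \nabla_Hv,\ \partial_zu,\ u\cdot\nabla v\quad\text{are }O(1). \tag{4.1}
$$
In the setting of Lemma 3, Young's convolution inequality gives
$$
\|f\|_{L^q(Q_\tau)}\le C\lambda^{-2\sigma}\|g\|_{L^q(Q_{\tau/2})}+Ce^{-c\tau\lambda^{2\sigma}}\|f(\tau/2)\|_q . \tag{4.2}
$$
In each application below, $\sup_t\|f\|_q\le C_q$, so the last term decays faster than any power of $\lambda$.

Define
$$
R_\lambda f=(\lambda^{1/2}+\partial_z)^{-1}f=\int_0^\infty e^{-\lambda^{1/2}r}f(x,z-r)\,dr,\qquad A_\lambda=R_\lambda T_\lambda .
$$
On $L^q$ we have $\|R_\lambda\|\le\lambda^{-1/2}$ and $\|R_\lambda\partial_z\|\le2$. Thus, for a vector field $F=(F_H,F_3)$ with spectrum in $|k|\le3\lambda$,
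$$
\|R_\lambda\operatorname{div}F\|_q\le C\lambda^{1/2}\|F_H\|_q+2\|F_3\|_q. \tag{4.3}
$$

Consider the statement
$$
\mathrm H(\gamma):\qquad A_\lambda=O(\lambda^{-1/2-\gamma}).
$$
By (2.4), $\mathrm H(0)$ holds.

Suppose that $\mathrm H(\gamma)$ holds. Then $\Theta_\lambda=A_\lambda+\lambda^{1/2}\partial_z^{-1}A_\lambda=O(\lambda^{-\gamma})$. The momentum equation, (4.1) and (4.2) give
$$
v_\lambda=O(\lambda^{-1-\min(\gamma,1)}),\qquad w_\lambda=O(\lambda^{-\min(\gamma,1)}). \tag{4.4}
$$

**Step 3: for $0\le\gamma<1$, $\mathrm H(\gamma)$ implies $\mathrm H(\gamma+2s-\frac12)$.** Let $b=(b_H,b_3)=S_\lambda u$, which is divergence free. Summing (4.4) over frequencies gives
$$
v-b_H=O(\lambda^{-1-\gamma}),\qquad w-b_3=O(\lambda^{-\gamma}),\qquad \nabla_Hb_3=O(\lambda^{1-\gamma}). \tag{4.5}
$$
When $\gamma=0$, the middle bound comes from (4.1) instead.

The localized temperature equation is
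$$
(\partial_t+b\cdot\nabla+L_T)T_\lambda=-\operatorname{div}\big(P_\lambda((u-b)T)+[P_\lambda,b]T\big)-Nw_\lambda .
$$
Since $\operatorname{div}\partial_zb=0$,
$$(\lambda^{1/2}+\partial_z)(b\cdot\nabla A_\lambda)=b\cdot\nabla T_\lambda+\operatorname{div}(A_\lambda\partial_zb).$$
Consequently
$$
(\partial_t+b\cdot\nabla+L_T)A_\lambda=R_\lambda\operatorname{div}\Big(A_\lambda\partial_zb-P_\lambda((u-b)T)-[P_\lambda,b]T\Big)-NR_\lambda w_\lambda . \tag{4.6}
$$
We show that each term on the right is $O(\lambda^{-\gamma})$.

*(i)* For $R_\lambda w_\lambda$, this follows from (4.4).

*(ii)* By (4.1), $A_\lambda\partial_zb=O(\lambda^{-1/2-\gamma})$. Apply (4.3).

*(iii)* By (4.5), $P_\lambda((u-b)T)$ has horizontal part $O(\lambda^{-1-\gamma})$ and vertical part $O(\lambda^{-\gamma})$. Apply (4.3).

*(iv)* The convolution formula for $P_\lambda$ gives the standard commutator bound
$$
\|[P_\lambda,a]f\|_q\le C\lambda^{-1}\|\nabla_Ha\|_{2q}\|f\|_{2q}. \tag{4.7}
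$$
Hence $[P_\lambda,b_3]T=O(\lambda^{-\gamma})$ by (4.5). Apply (4.3).

*(v)* It remains to treat $[P_\lambda,b_H]T$. Since $b_H$ has spectrum in $|k|\le\lambda/8$, only the blocks $T_\ell$ with $\lambda/4\le\ell\le4\lambda$ contribute. For each of them, $T_\ell=(\ell^{1/2}+\partial_z)A_\ell$, so
$$
[P_\lambda,b_H]T_\ell=(\ell^{1/2}+\partial_z)[P_\lambda,b_H]A_\ell-[P_\lambda,\partial_zb_H]A_\ell .
$$
The operators $R_\lambda(\ell^{1/2}+\partial_z)$ are uniformly bounded on $L^q$. By (4.7) and (4.1), the first term therefore contributes $O(\lambda\cdot\lambda^{-1}\cdot\lambda^{-1/2-\gamma})$ to (4.6). The second term is $O(\lambda^{-1/2-\gamma})$ by (4.1), without using any cancellation. By (4.3), it contributes $O(\lambda^{-\gamma})$.

Since $S_\lambda A_\lambda=0$, we may apply (4.2) to (4.6). We obtain $A_\lambda=O(\lambda^{-\gamma-2s})$, which is $\mathrm H(\gamma+2s-\frac12)$.

**Step 4: conclusion.** The gain $2s-\frac12$ is positive, and $\mathrm H(\gamma)$ implies $\mathrm H(\gamma')$ for $\gamma'<\gamma$. After finitely many iterations we therefore have $\mathrm H(\gamma)$ for some $\gamma>1$. In particular,
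$$\nabla_H\Theta_\lambda=O(\lambda^{1-\gamma}),\qquad v_\lambda=O(\lambda^{-2}).$$

Each of $f=v,\nabla_Hv,w,\omega$ now satisfies $\|f-S_\lambda f\|_{L^2(Q_\tau)}\le C/\lambda$. For $\omega$, this comes from Proposition 5. Since $P_\lambda(S_\lambda f\,S_\lambda g)=0$, it follows that
$$\|P_\lambda(u\cdot\nabla v)\|_{L^1(Q_\tau)}\le C/\lambda.$$
Interpolation with the $L^{2q}$ bound from (4.1) gives $\|P_\lambda(u\cdot\nabla v)\|_{L^q(Q_\tau)}\le C\lambda^{-1/(2q)}$.

A last application of (4.2) to the momentum equation yields
$$
\lambda^2\|v_\lambda\|_{L^q(Q_\tau)}\le C\big(\lambda^{1-\gamma}+\lambda^{-1/(2q)}\big).
$$
The right side is summable over dyadic $\lambda$. This bounds $\nabla_H^2v$, and hence $\nabla_Hw$. The other components of $\nabla u$ are covered by (4.1). ∎

## 5. Proof of Theorem 1

Solve (2.2) with Fourier truncations of the data that converge in $H^2$ as $\varepsilon\to0$.

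### The $H^2$ inequality

Let
$$
E=\|(v,T)\|_2^2+\sum_{i=1}^3\|\partial_i^2(v,T)\|_2^2\simeq\|(v,T)\|_{H^2}^2,\qquad D=\|Jv\|_{H^2}^2+\|J^sT\|_{H^2}^2,
$$
and
$$
\alpha=\|\nabla u\|_{8,\infty}+\|\partial_z^2v\|_{8,2},\qquad \beta=\|\nabla(v,T)\|_{8,2},\qquad \vartheta=\frac1{4s}<1 .
$$
For $f=v$ or $f=T$,
$$
\int\partial_i^2(u\cdot\nabla f)\cdot\partial_i^2f=\int\big(2\partial_iu\cdot\nabla\partial_if+\partial_i^2u\cdot\nabla f\big)\cdot\partial_i^2f .
$$
We estimate the last factor by
$$\|\partial_i^2f\|_{8/3,2}\le C\|J^{1/4}f\|_{H^2}\le CE^{(1-\vartheta)/2}D^{\vartheta/2},$$
and the bracket in the dual norm $\|\cdot\|_{8/5,2}$.

* The term $\partial_iu\cdot\nabla\partial_if$ has norm at most $\|\nabla u\|_{8,\infty}\|\nabla^2f\|_2\le C\alpha E^{1/2}$.
* The term $\partial_z^2v\cdot\nabla_Hf$ has norm at most $\|\partial_z^2v\|_{8,2}\|\nabla_Hf\|_{2,\infty}\le C\alpha E^{1/2}$.
* Every other term is a product of $\nabla f$ with $\nabla_H^2v$ or $\partial_i^2w$. These two coefficients have $\|\cdot\|_{2,\infty}$ norm at most $CD^{1/2}$, so the product has norm at most $C\beta D^{1/2}$.

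The linear coupling terms are at most $CE^{1/2}D^{1/2}$. Altogether,
$$
E'+cD+c\nu\|\partial_zv\|_{H^2}^2\le CE+C\big(\alpha E^{1/2}+\beta D^{1/2}\big)E^{(1-\vartheta)/2}D^{\vartheta/2}. \tag{5.1}
$$

### Short times

By (2.1), $\alpha\le CD^{1/2}$ and $\beta\le CE^{1/2}$. Young's inequality turns (5.1) into
$$E'+cD\le C(1+E)^{(2-\vartheta)/(1-\vartheta)}.$$
So the solution exists beyond some $t_1>0$ independent of $\varepsilon$, and $\sup_{[0,t_1]}E+\int_0^{t_1}D\le C$.

Choose $t_0\in(0,t_1/3)$ and $t_2\in(2t_1/3,t_1)$ at which $D\le C$. We use the embeddings
$$
\|g\|_\infty\le C\|Jg\|_{H^1},\qquad \|g\|_8\le C\|J^{1/8}g\|_{H^1}.
$$
They hold because the Fourier weights on the right dominate $\langle k\rangle^{5/4}\langle\eta\rangle^{3/4}$ and $\langle k\rangle^{3/4}\langle\eta\rangle^{3/8}$, respectively. They give $\|v(t_0)\|_{W^{1,\infty}}\le C$ and $\|\nabla T(t_2)\|_8\le C$.

### Later times

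Apply Proposition 6 from time $t_0$, using (2.4). On $I=(t_2,t_*)$, for every $q<\infty$,
$$
\sup_I\|(v,\omega)\|_q+\|\nabla_H^2v\|_{L^q(I\times\Omega)}+\|\nabla u\|_{L^q(I\times\Omega)}\le C_q. \tag{5.2}
$$
The Bernstein and Gagliardo–Nirenberg inequalities give
$$
\|\nabla_Hv_\lambda\|_\infty\le C\lambda\|v_\lambda\|_{12}^{3/4}\|v_\lambda\|_{W^{1,12}}^{1/4}\le C\lambda^{-1/2}\big(\|\nabla_H^2v\|_{12}+\|v\|_{W^{1,12}}\big).
$$
Thus $\int_I\|\nabla_Hv\|_\infty\,dt\le C$. We now bound $\alpha$ and $\beta$ on $I$ in three steps.

**(a) $\nabla T$ in $L^2$.** In $\sum_{i,j}\partial_iu_j\,\partial_jT\,\partial_iT$, every term contains a horizontal derivative of $T$, except $\partial_zw\,(\partial_zT)^2$. Moreover,
$$\|\nabla_HT\|_{12/5}\le C\|\nabla_HT\|_{H^{1/4}}\le C\|J^{1/4}T\|_{H^1}.$$
Hence
$$
\tfrac12\tfrac d{dt}\|\nabla T\|_2^2+\kappa\|\Lambda^s\nabla T\|_2^2\le C\|\nabla u\|_{12}\big(1+\|J^sT\|_{H^1}\big)\|\nabla T\|_2+C\|\nabla_Hv\|_\infty\|\nabla T\|_2^2 .
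$$
Young's and Gronwall's inequalities give $\sup_I\|\nabla T\|_2\le C$.

**(b) $\zeta=\partial_z^2v$ in $L^2$.** Differentiating (3.1),
$$
\partial_t\zeta+u\cdot\nabla\zeta+f_0\zeta^\perp+L_v\zeta=\nabla_H\partial_zT-\zeta\cdot\nabla_Hv+2(\nabla_H\cdot v)\zeta-2\omega\cdot\nabla_H\omega+(\nabla_H\cdot\omega)\omega .
$$
Since $\|\nabla_H\omega\|_{2,\infty}\le C\|\nabla_H\zeta\|_2$,
$$
\tfrac12\tfrac d{dt}\|\zeta\|_2^2+\|\nabla_H\zeta\|_2^2\le C\|\nabla_Hv\|_\infty\|\zeta\|_2^2+C\big(\|\partial_zT\|_2+\|\omega\|_{4,2}\|\zeta\|_{4,2}\big)\|\nabla_H\zeta\|_2 .
$$
By (2.1), (5.2) and (a), we get $\sup_I\|\zeta\|_2^2+\int_I\|J\zeta\|_2^2\,dt\le C$.

The function $\omega$ is odd in $z$, so
$$\|\omega\|_{8,\infty}^8\le8\int|\omega|^7|\zeta|\le8\|\omega\|_{14}^7\|\zeta\|_2\le C.$$
Also $\|\nabla_Hw\|_{8,\infty}\le C\|\nabla_H^2v\|_8$, and the bound above shows that $\|\nabla_Hv\|_\infty$ is bounded in $L^2(I)$. Therefore $\int_I\alpha^2\,dt\le C$.

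**(c) $\nabla T$ in $L^8$.** Put $F_i=|\partial_iT|^3\partial_iT$, and test the equation for $\partial_iT$ with $(\partial_iT)^7$. By (2.6),
$$
\tfrac d{dt}\|F\|_2^2+c\|\Lambda^sF\|_2^2\le C\int|\nabla u|(1+|F|^2)\le C\alpha\big(1+\|F\|_{8/3,2}\|F\|_2\big).
$$
Since $\|F\|_{8/3,2}\le C\|J^sF\|_2$, Young's and Gronwall's inequalities give $\sup_I\|\nabla T\|_8\le C$. With (5.2), this bounds $\beta$ in $L^r(I)$ for every finite $r$.

Finally, since $E\le CD$, inequality (5.1) implies
$$
E'+cD+c\nu\|\partial_zv\|_{H^2}^2\le C\big(1+\alpha^2+\beta^{2/(1-\vartheta)}\big)E .
$$
The coefficient on the right is bounded in $L^1(I)$. Thus $E$ stays bounded, and the regularized solution is global. On every $[0,\mathcal T]$, uniformly in $\varepsilon$,
$$\sup E+\int\big(D+\nu\|\partial_zv\|_{H^2}^2\big)\,dt\le C.$$

### Existence

The time derivatives are bounded in $L^2_tL^2$. By the Aubin–Lions–Simon lemma [14, Corollary 4], a subsequence converges in $C_tH^1$ to a solution of (1.1) with the same bounds. For this solution and $f=v,T$,
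$$\|u\cdot\nabla f\|_{H^1}\le C\|Jv\|_{H^2}\|f\|_{H^2}.$$
Since also $2s\le1+s$, the equations give $\partial_t(v,T)\in L^2_tH^1$.

### Uniqueness and stability

Let $(V,W,\theta)$ be the difference of two solutions $(v_j,w_j,T_j)$. For $(f,g)=(v_2,V)$ or $(T_2,\theta)$,
$$
\begin{aligned}
\Big|\int(V\cdot\nabla_Hf+W\partial_zf)\cdot g\Big|&\le\big(\|V\|_{8,2}\|\nabla_Hf\|_{2,\infty}+\|W\|_{2,\infty}\|\partial_zf\|_{8,2}\big)\|g\|_{8/3,2}\\
&\le C\|f\|_{H^2}\|JV\|_2\,\|g\|_2^{1-\vartheta}\|J^sg\|_2^{\vartheta}.
\end{aligned}
$$
The linear coupling terms are at most $C\|\theta\|_2\|JV\|_2$. As $\vartheta<1$, Young's inequality gives $\frac d{dt}\|(V,\theta)\|_2^2\le C\|(V,\theta)\|_2^2$. ∎

## 6. Proof of Theorem 2

Now $s=1$.

### Existence

Solve (2.2) with Fourier truncations of the data, chosen so that $v(0),\omega(0),T(0)$ converge in $L^2$ as $\varepsilon\to0$. These solutions are global by Section 5. By (2.3) and the divergence form of the transport terms, $\partial_t(v,T)$ is bounded in $L^2_tH^{-3}$.

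Test (3.1) with $\omega$. The stretching terms are at most
$$
C\|\nabla_Hv\|_{2,\infty}\|\omega\|_{4,2}^2\le C\big(\|\nabla_Hv\|_2+\|\nabla_Hv\|_2^{1/2}\|\nabla_H\omega\|_2^{1/2}\big)\|\omega\|_2\|J\omega\|_2 .
$$
Hence
$$
Y_0'\le C(1+\|\nabla_Hv\|_2^2)\,Y_0^2. \tag{6.1}
$$
For any smooth $\phi$, the energy identity for $v$ gives
$$
\begin{aligned}
2\int_0^t\|\nabla_Hv\|_2^2&\le\|v(0)\|_2^2-\|v(t)\|_2^2+C\sqrt t\\
&\le2\langle v(0)-v(t),v(0)\rangle+C\sqrt t\\
&\le C\|v(0)-\phi\|_2+C\sqrt t\,(1+\|\phi\|_{H^3}).
\end{aligned}
$$
Choose $\phi$ close to $v_0$, and then $t_1$ small. The right side at $t=t_1$ is then as small as we wish, for all small $\varepsilon$. Integrating (6.1) gives $Y(t_1)\le C$.

By Lemma 4, $\|v(t_0)\|_\infty\le C$ for some $t_0\in(0,t_1)$. Proposition 5, applied from $t_0$, gives $Y(\mathcal T)\le C$. Thus the norms in (1.2) are uniformly bounded. By Lemma 4, so is $\int_0^{\mathcal T}X\,dt$.

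The space with norm $X$ embeds compactly in $\{v:Jv\in L^2\}$. By [14, Corollary 4], $Jv$, and hence $u$, converges strongly in $L^1_tL^2$ along a subsequence. We may also assume that $(v,T)$ converges weakly in $L^2$, uniformly in time. The products $u\otimes v$ and $uT$ then converge in distributions, and the limit solves (1.1) in the class (1.2).

### Uniqueness and stability

Applying $\partial_z^{-1}$ to the temperature equation gives
$$
\partial_t\Theta-\kappa\Delta_H\Theta=-\nabla_H\cdot\partial_z^{-1}(vT)-wT+\overline{wT}-N\partial_z^{-1}w .
$$
Take two solutions in the class (1.2). Let $V,W,\Phi$ be the differences of $v,w,\Theta$, and put $U=(V,\Phi)$. By (2.1),
$$
m:=1+\sum_{j=1}^2\big(\|v_j\|_{4,\infty}+\|\omega_j\|_{4,2}+\|T_j\|_{4,2}\big)\in L^4_t .
$$

We have $U\in L^2_tH^1\cap L^4_{t,x}L^2_z$. Apart from the pressure, which is orthogonal to $V$, each term in the expression for $\partial_tU$ lies in $L^2_tH^{-1}$ or in $L^{4/3}_{t,x}L^2_z$. This follows from the first inequality in (3.3) and from
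$$\|vT\|_{2,1}\le\|v\|_{4,2}\|T\|_{4,2},\qquad \|wT\|_{4/3,2}\le\|w\|_{2,\infty}\|T\|_{4,2}.$$
Spatial mollification therefore justifies the energy relations
$$
\begin{aligned}
\tfrac12\tfrac d{dt}\|V\|_2^2+\|\nabla_HV\|_2^2&\le-\int(V\cdot\nabla_Hv_2+W\omega_2)\cdot V-\int\Phi\,\nabla_H\cdot V,\\
\tfrac12\tfrac d{dt}\|\Phi\|_2^2+\kappa\|\nabla_H\Phi\|_2^2&=\int\partial_z^{-1}(v_1\partial_z\Phi+VT_2)\cdot\nabla_H\Phi-\int\big(w_1\partial_z\Phi+WT_2+N\partial_z^{-1}W\big)\Phi .
\end{aligned}
$$
Both occurrences of $\partial_z\Phi$ can be removed:
$$
\partial_z^{-1}(v_1\partial_z\Phi)=v_1\Phi-\overline{v_1\Phi}-\partial_z^{-1}(\omega_1\Phi),\qquad -\int w_1\Phi\,\partial_z\Phi=\int\Phi\,v_1\cdot\nabla_H\Phi .
$$
Integrate the term containing $\nabla_Hv_2$ by parts, and use $\|W\|_{2,\infty}\le C\|\nabla_HV\|_2$. Every term on the right is then at most $Cm\|U\|_{4,2}\|\nabla_HU\|_2$. By (2.1) and Young's inequality,
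$$
\tfrac d{dt}\|U\|_2^2+c\|\nabla_HU\|_2^2\le Cm^4\|U\|_2^2. \tag{6.2}
$$
Gronwall's inequality proves uniqueness and the stated stability.

### Persistence of $H^1$

Return to the regularized solutions, now with data bounded in $H^1$. Define $m$ as above for a single solution. It is uniformly bounded in $L^4_t$.

The function $U=\partial_zT+N$ satisfies
$$
(\partial_t+u\cdot\nabla+L_T)U=-\omega\cdot\nabla_HT+(\nabla_H\cdot v)U .
$$
Test with $U$, integrate the last term by parts, and use $\|\nabla_HT\|_{2,\infty}\le C\|\nabla_HU\|_2$. This gives (6.2) for this $U$. Hence $\partial_zT$ is bounded in $L^\infty_tL^2$, and $\nabla_H\partial_zT$ is bounded in $L^2_tL^2$. In particular, $\tilde m=m+\|\partial_zT\|_{4,2}$ is bounded in $L^4_t$.

Finally take $U=\nabla_H(v,T)$. For $f=v,T$,
$$
\|u\cdot\nabla f\|_2\le\|v\|_{4,\infty}\|\nabla_Hf\|_{4,2}+\|w\|_{4,\infty}\|\partial_zf\|_{4,2}\le C\tilde m\|U\|_{4,2}.
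$$
Testing (2.2) with $-\Delta_H(v,T)$ gives (6.2) with $\tilde m$ in place of $m$. The resulting bounds pass to the limit. ∎
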